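\documentclass[cleveref,thm-restate]{lipics-v2021}

\pdfoutput=1
\hideLIPIcs
\nolinenumbers

\usepackage{xspace}

\newcommand{\etal}{\textit{et~al.}\xspace}
\newcommand{\f}{Fr\'echet\xspace}
\newcommand{\dF}{d_\mathrm{F}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\climb}{climb}
\DeclareMathOperator{\drop}{drop}
\newcommand{\Collect}{\textsc{Collect}}
\newcommand{\Spread}{\textsc{Spread}}

\title{The exact geodesic Fr\'echet distance on the boundary of a simple polygon: linear time for $L_1$ and near-linear time for $L_2$}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact geodesic Fr\'echet distance on the boundary of a simple polygon}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational Geometry}
\keywords{Fr\'echet distance, geodesic, simple polygon, Monge matrix}

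\begin{document}
\maketitle

\begin{abstract}
Consider two interior-disjoint, oppositely oriented simple curves with $n$ and $m \geq n$ vertices on the boundary of a simple $k$-gon.
We compute their $L_1$-geodesic \f distance exactly in optimal $\bigO(k)$ expected time, or in $\bigO(k + n \log m)$ time deterministically.
The previous bound was $\bigO(k \log nm + (n+m)(\log^2 nm \log k + \log^4 nm))$.
For the Euclidean geodesic distance, where only approximations were known in near-linear time, we give an exact algorithm with expected running time $\bigO(k + m \log n \log k)$.
\end{abstract}

\section{Introduction}

Alt and Godau~\cite{AG} showed that the \f distance between polygonal curves with $n$ and $m$ vertices can be computed in $\bigO(nm \log nm)$ time.
Under the strong exponential time hypothesis there is no strongly subquadratic algorithm~\cite{Bri}, even for approximating within a factor below $3$ in one dimension~\cite{BOS}.
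Much recent work therefore concerns approximation.
A factor $3+\eps$ is now attainable in strongly subquadratic time~\cite{HO}, and a constant factor in $\bigO((n+m)^{1+\eps})$ time~\cite{HWZ}.

For curves inside a simple polygon with $k$ vertices, distances are naturally measured along shortest paths.
Cook and Wenk~\cite{CW} solved this geodesic variant in near-quadratic time.
The lower bounds no longer apply if the curves are disjoint parts of the boundary.
For two curves that together bound the polygon, Efrat~\etal~\cite{EGHMM} gave a near-linear time $2$-approximation.
Van der Horst, van Kreveld, Ophelders and Speckmann~\cite{ESA} improved the factor to $1+\eps$, in $\bigO(\frac{1}{\eps}(n + m\log n)\log nm \log\frac{1}{\eps})$ time.
The same authors~\cite{L1} gave an exact algorithm for the $L_1$-norm that takes $\bigO(k \log nm + (n+m)(\log^2 nm \log k + \log^4 nm))$ time.
To our knowledge this bound has not been improved, and no strongly subquadratic exact algorithm was known for the Euclidean norm.
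In this paper we remove all logarithmic factors for the $L_1$-norm, and we solve the Euclidean problem exactly in near-linear time.

\subparagraph*{Preliminaries.}
Fix a norm and a simple polygon $P$, and let $d(p,q)$ be the minimum length of a path from $p$ to $q$ in $P$.
We parameterize polygonal curves $R \colon [1,n] \to \partial P$ and $B \colon [1,m] \to \partial P$ linearly on each edge, with the vertices at the integers, and write $\Delta(s,t) = d(R(s),B(t))$.
A \emph{matching} is a curve from $(1,1)$ to $(n,m)$ in the \emph{parameter space} $[1,n]\times[1,m]$ that is non-decreasing in both coordinates.
Its cost is the maximum of $\Delta$ along it.
The \emph{geodesic \f distance} $\dF(R,B)$ is the infimum of these costs.
A norm is \emph{polygonal} if its unit ball is a polygon.

We write $D[x,y]$ for the entry of a matrix in column $x \in [1,w]$ and row $y \in [1,h]$, with rows numbered from the bottom.
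Given a threshold $\delta$, the cell $(x,y)$ is \emph{free} if $D[x,y] \le \delta$, and \emph{blocked} otherwise.
All statements about free cells hold equally for the strict threshold $D[x,y] < \delta$.
A \emph{walk} is a sequence of cells that moves by unit steps to the right or upwards.
A \emph{range query} asks for a minimum or maximum entry in a contiguous part of a row or column.
We work on a real RAM with the usual word operations on indices, and with square roots in the Euclidean case.

\subparagraph*{Problem statement and results.}
The input is that of~\cite{L1}: a simple polygon $P$ with $k$ vertices, and simple, interior-disjoint curves $R$ and $B$ on its boundary, one clockwise and the other counter-clockwise.
We do not need general position.
We assume that $2 \le n \le m$ and that the edges of the curves are edges of $P$.
(Otherwise, adjust the vertex set of $P$ and read $k+n+m$ for $k$.)
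We obtain the following running times.

\begin{center}
\begin{tabular}{llll}
Norm & Expected & Deterministic & \\ \hline
$L_1$, or any fixed polygonal norm & $\bigO(k)$ & $\bigO(k + n\log m)$ & \cref{thm:main} \\
Euclidean & $\bigO(k + m\log n\log k)$ & $\bigO(k + m\log^2 m\log k)$ & \cref{thm:euclid}
\end{tabular}
\end{center}

All four algorithms always return the exact distance.
The first bound is linear in the input size, although the constant in our analysis is very large.
It also yields a $(1+\eps)$-approximation for the Euclidean norm in $\bigO(k/\eps)$ expected time.
We leave open whether linear time is possible without randomization, or for the exact Euclidean distance.

\subparagraph*{Algorithmic outline.}
Consider the matrix of distances from the vertices and edges of $R$ to the vertices and edges of $B$.
The \f distance turns out to be the smallest threshold that admits a free walk between two opposite corners of this matrix.
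The matrix has the Monge property, by the classical argument about crossing shortest paths (see e.g.~\cite{HS}).
We show that, as a consequence, the absence of a free walk is always certified by a \emph{monotone} barrier of blocked cells.

We use this fact twice.
First, an optimal walk and an optimal barrier together show that one of four halves of the matrix has the same optimum as the whole.
A variant of Chan's randomized technique~\cite{Chan} then reduces optimization to decision with constant overhead.
Second, for the $L_1$-norm the matrix consists of a constant number of layers, in each of which the entries have the separable form $a_x + b_y$.
A barrier visits these layers in order, so we can search for it one layer at a time.
Separability is also the basis of~\cite{L1}, where the parameter space is cut into rectangles of total complexity $\bigO((n+m)\log^2 nm)$.

We start with a single layer in \cref{sec:separable}, treat Monge matrices in \cref{sec:monge}, and return to curves in \cref{sec:frechet}.

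\section{Separable matrices}
\label{sec:separable}

Throughout this section $D[x,y] = a_x + b_y$, we have $w \le h$, and a threshold is fixed.
We assume that range minima and maxima of $a$ and $b$ can be found in constant time, which requires linear preprocessing~\cite{BF}.
Column $x$ is \emph{better} than column $x'$ if $a_x < a_{x'}$.
A row that is free in some column is free in every column that is at least as good.

Separable matrices correspond to separated one-dimensional curves.
For these, reachability can be propagated in near-linear time~\cite{BK,ESA}, and we borrow from that work the idea of routing through best columns.
We save a logarithmic factor by asking for less.
We may report unreachable cells, as long as they do not lie beyond a barrier.

Add a blocked row $0$ and a blocked column $0$.
A \emph{staircase} is a set of cells in $[0,w]\times[0,h]$ that is closed under moving left and down.
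We represent a staircase $U$ by its column heights $u(0) \ge \dots \ge u(w) \ge -1$.
A staircase is \emph{stable} if it contains every free cell whose left or lower neighbor it contains.
Given $U$, a cell is \emph{safe} if it lies in every stable staircase containing $U$.
The safe cells themselves form a stable staircase.
By convention, cells in row $-1$ are safe, and $(w+1,y)$ is safe precisely if $(w,y)$ is.

We use two kinds of searches.
Let $\climb_x(t)$ be the largest $t' \ge t$ such that all rows in $(t,t']$ are free in column $x$.
For $s \le t$, let $\drop_x(s,t)$ be the highest row in $(s,t]$ that is free in column $x$, or $s$ if there is none.
The following is immediate.

\begin{observation}
\label{obs:climb}
If a free walk goes from row $s$ to row $y$ without using a column better than $x$, then $y \le \climb_x(t)$ for every $t \ge s$.
\end{observation}

We first handle walks up to their best column.

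\begin{lemma}
\label{lem:collect}
Given a staircase $U$, we can compute in $\bigO(w\log(2+h/w))$ time a staircase of safe cells, with heights $g \ge u$, that has the following property.
If a free walk starts at $(x_0,s) \in U$ and reaches a column $z$ that is a best column of $[x_0,z]$, then $s \le g(z)$.
\end{lemma}
\begin{proof}
The procedure $\Collect(l,r,t_0)$ returns a pair $(e,t)$ of heights.
If $l>r$, it returns $(t_0,t_0)$.
Otherwise, let $x^*$ be a worst column of $[l,r]$, let the \emph{pivot} $x$ be the rightmost best column of $[l,x^*]$, and proceed as follows.
\begin{enumerate}
\item Set $(e_1,t_1) \gets \Collect(x+1,r,t_0)$.
\item Set $(e_2,t_2) \gets \Collect(l,x-1,\max\{t_1,u(x)\})$.
\item Set $y^+ \gets \climb_x(e_2)$ and $y^- \gets \drop_{x^*}(t_0,y^+)$. Record the cells $(x,y^+)$ and $(r,y^-)$.
\item Return $(\max\{y^-,e_1\},\ \max\{y^+,t_2\})$.
\end{enumerate}
We call $\Collect(1,w,-1)$ and output the smallest staircase containing $U$ and the recorded cells.
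Every column is the pivot of exactly one call, and $t_0 \le e \le t$ holds in every call.

\proofsubparagraph{Safety.}
In every call, either $r=w$ or column $r+1$ is at least as good as all columns of $[l,r]$.
We show by induction that if $(r+1,t_0)$ is safe, then so are $(r+1,e)$, $(l,t)$ and the recorded cells.
Step~1 makes $(r+1,e_1)$ and $(x+1,t_1)$ safe.
Hence the hypothesis holds for step~2, which makes $(x,e_2)$ and $(l,t_2)$ safe.
By stability $(x,y^+)$ is safe.
If $y^- > t_0$, then row $y^-$ is free in the worst column $x^*$.
Moving right from the safe cell $(x,y^-)$ then shows that $(r+1,y^-)$ is safe.
If $y^-=t_0$, this holds by hypothesis.

\proofsubparagraph{Walks.}
We show by induction that every free walk starting at a cell $(x_0,s) \in U$ with $l \le x_0 \le r$ satisfies the following.
\begin{enumerate}[(a)]
\item If $x_0 \le x$ and the walk reaches column $x$, then $s \le e_2$.
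\item If $x_0 \le x$ and the walk reaches column $x^*$, then $s \le y^-$.
\item If the walk reaches column $r$, then $s \le e$.
\end{enumerate}
For (a), use $s \le u(x) \le e_2$ if $x_0=x$, and apply (c) to the call in step~2 otherwise.
For (b), let $(x^*,y)$ be a cell of the walk.
By (a) and \cref{obs:climb} we have $y \le y^+$.
Since $(x^*,y)$ is free, we get $s \le y \le y^-$.
Statement (c) follows from (b) if $x_0 \le x$, and from (c) for the call in step~1 otherwise.

Now take a walk as in the lemma, and consider the outermost call whose pivot $x$ lies in $[x_0,z]$.
This call has $[x_0,z] \subseteq [l,r]$.
If $z=x$, then (a) gives $s \le y^+ \le g(z)$.
Otherwise $z>x$ and $a_z \le a_x$, so $z > x^*$ by the choice of $x$.
Then (b) gives $s \le y^- \le g(r) \le g(z)$.

\proofsubparagraph{Running time.}
Say that the climb in step~3 \emph{passes} the rows $(e_2,y^+]$, and that the drop passes the rows $(y^-,y^+]$.
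By induction, $t_0$ is at least every value $y^+$ computed before the call starts, and $t$ is at least every value $y^+$ computed before it ends.
So if an earlier climb passed a row above $e_2$, it did so during step~2, in a column no better than $x$.
That row is therefore free in column $x$.
Likewise, if an earlier drop passed a row above $t_0$, it did so during step~1 or~2, and that row is blocked in column $x^*$.
Thus a search may skip all rows passed by earlier searches of its kind.

Group the rows into at most $w$ blocks of $\lceil h/w\rceil$ consecutive rows, and keep one list of blocks for each kind of search.
A search handles its first and last block by binary search with range queries.
It tests the remaining listed blocks on its way with one range query each, and deletes those that it passes entirely.
Deleting a block and finding the next listed block take amortized constant time with interval union-find~\cite{GT}.
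There are $2w$ searches and at most $2w$ deletions, which gives the bound.
\end{proof}

\begin{lemma}
\label{lem:propagate}
Given a staircase $U$, we can compute in $\bigO(w\log(2+h/w))$ time a staircase $U' \supseteq U$ of safe cells that contains every free walk whose first cell has its left or lower neighbor in $U$.
\end{lemma}
\begin{proof}
In each column $x$, find the highest free cell with row in $(u(x), \max\{u(x-1),u(x)+1\}]$, if there is one.
These ranges have total length $\bigO(h)$, so binary searches meet the time bound by concavity of the logarithm.
The cells found are safe, and we enlarge $U$ to include them.
It remains to cover the free walks that start in $U$.
Call their cells \emph{reachable}.

Compute $g$ with \cref{lem:collect}.
Starting from $H=-1$, set $H \gets \climb_x(\max\{H,g(x)\})$ for $x = w,\dots,1$.
These climbs pass disjoint ranges of rows, so exponential searches meet the time bound.
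Afterwards $(0,H)$ is safe.
No reachable cell lies above row $H$, by \cref{lem:collect,obs:climb} applied to a best column of its walk.

We now call $\Spread(1,w,-1,H)$.
A call $\Spread(l,r,p,q)$ does nothing if $l>r$.
Otherwise, let $x^*$ be a worst column of $[l,r]$, let $x$ be a best column of $[x^*,r]$, and set
\[
y^- = \drop_{x^*}(p,q), \qquad y^+ = \min\{q,\ \climb_x(\max\{y^-,g(x)\})\}.
\]
Record $(x,y^+)$, and call $\Spread(l,x-1,y^+,q)$ and $\Spread(x+1,r,y^-,y^+)$.
We output the smallest staircase containing $U$ and the recorded cells.

\proofsubparagraph{Correctness.}
We maintain that $(r,p)$ and $(l-1,q)$ are safe, and that no reachable cell in the columns $[l,r]$ lies above row $q$.
If $y^->p$, then row $y^-$ is free in all of $[l,r]$.
Hence $(r,y^-)$ is safe in any case, and so is $(x,y^+)$.

Let $(x',y)$ be reachable, with $x \le x' \le r$, by a walk that starts at $(x_0,s) \in U$.
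We claim that $y \le y^+$.
If $x_0 > x$, then $s \le u(x) \le g(x)$.
If $x^* \le x_0 \le x$, then $s \le g(x)$ by \cref{lem:collect}.
If $x_0 < x^*$, then the walk has a free cell in column $x^*$.
Its row is at most $q$, and hence at most $y^-$.
In each case, a final part of the walk starts in a row at most $\max\{y^-,g(x)\}$ and stays in the columns $[x^*,r]$.
The claim follows from \cref{obs:climb} and $y \le q$.
It gives the invariant for the recursive calls, and shows that the output contains all reachable cells of column $x$.

\proofsubparagraph{Running time.}
A call cuts the range $(p,q]$ at $y^-$, and then cuts $(y^-,q]$ at $y^+$.
The recursive calls receive two of the resulting parts.
We can compare a row with $y^-$ or $y^+$ using one range query.
So by exponential search from both ends, a cut whose smaller part has $\sigma$ rows is found in $\bigO(\log(2+\sigma))$ time.
At most $(h+1)/\sigma$ cuts have two parts of at least $\sigma$ rows each.
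The $2w$ cuts therefore take $\sum_{i=1}^{2w} \bigO(\log(2+h/i)) = \bigO(w\log(2+h/w))$ time.
\end{proof}

\section{Bottleneck paths in Monge matrices}
\label{sec:monge}

A matrix is \emph{Monge} if
\begin{equation}
\label{eq:monge}
D[x,y] + D[x',y'] \le D[x,y'] + D[x',y] \qquad \text{for all $x \le x'$ and $y \le y'$.}
\end{equation}
We call a Monge matrix \emph{graded} if, of any two consecutive rows or columns, one is entrywise at most the other.
Submatrices are always contiguous, so they inherit this property.

An \emph{instance} is a graded matrix with $w,h \ge 2$, together with one \emph{mark} on each side: $(1,y_L)$, $(x_T,h)$, $(w,y_R)$ and $(x_B,1)$.
The marks cut the boundary cycle into four \emph{arcs}, which we name SW, NW, NE and SE after the corners they contain.
A mark belongs to both arcs that it bounds.
A \emph{path} is a walk from the SW arc to the NE arc.
A \emph{barrier} is a sequence of cells from the NW arc to the SE arc that moves by unit steps to the right or downwards.
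By planarity, every path meets every barrier.

The \emph{value} of an instance is the minimum, over all paths, of the largest entry on the path.
To \emph{decide} an instance means to determine whether it has a free path for a given threshold.
We write $\val(D)$ for the value when the SW arc is $\{(1,1)\}$ and the NE arc is $\{(w,h)\}$.

Transposing an instance, or rotating it by a half-turn, gives an instance with the same value.
Reversing the order of the rows (or columns) and negating all entries gives a \emph{mirrored} instance.
Mirroring exchanges paths with barriers, and free cells with blocked cells.

\subsection{Paths and barriers}

A \emph{run} is a maximal interval of a row or column whose cells are all free or all blocked.

\begin{lemma}
\label{lem:duality}
Every instance has either a free path or a blocked barrier.
We can determine which by finding the ends of $\bigO(\min\{w,h\})$ runs.
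\end{lemma}
\begin{proof}
After transposing if necessary, assume $h \le w$.
We sweep the rows upwards, starting with $t_0 = x_B$.
In row $y$, let $t_y$ be the right end of the run containing $(t_{y-1},y)$ if this run is free, and its left end if it is blocked.
We stop and report a path if $(t_y,y)$ or $(t_y-1,y)$ is a free cell of the NE arc.
We stop and report a barrier if $(t_y,y)$ or $(t_y+1,y)$ is a blocked cell of the NW arc.

The sweep stops in row $h$ at the latest.
Indeed, if $(t_h,h)$ is free and $t_h < x_T$, then $(t_h+1,h)$ is a blocked cell of the NW arc, and the other case is mirror-symmetric.
By the same symmetry it suffices to show that a reported path exists.
We prove by induction on $y$ that a free path exists whenever some free walk $\pi$ leads from a cell $(x,y)$ with $x \le t_y$ to the NE arc.

Let $t = t_{y-1}$.
If $x>t$, then row $y$ is free on $[t,x]$ and we extend $\pi$ to the left.
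So assume $x \le t$.
If $y=1$, then $\pi$ is a path.
For $y>1$ there are two cases.

Suppose that row $y-1$ has a free cell in $[x,t]$, and let $(x',y-1)$ be the first.
For each cell $(x'',y'')$ of $\pi$ with $x''<x'$, the cell $(x'',y-1)$ is blocked, so~\eqref{eq:monge} implies that $(x',y'')$ is free.
Hence we can walk up from $(x',y-1)$ until we meet $\pi$.
If $\pi$ ends on the top side to the left of $x'$, we instead arrive at $(x',h)$, which is on the NE arc.
Either way the induction hypothesis applies.

Otherwise, row $y-1$ is blocked on $[x,t]$.
As $t$ is the left end of that run, we have $x=t$.
If $t=1$, then $y-1<y_L$ because the sweep did not stop, and $\pi$ is a path.
If $t>1$, then $(t-1,y-1)$ is free.
Since $D[t,y] < D[t,y-1]$ and $D$ is graded, $(t-1,y)$ is free as well.
We prepend these two cells to $\pi$ and apply the induction hypothesis.
\end{proof}

Applying the lemma with a strict threshold shows that an instance of value $v$ has a barrier whose entries are all at least $v$.
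We call such a barrier \emph{optimal}.

\subsection{A deterministic algorithm}

For columns $a<b$, let $M_{ab}(y,y')$ be the minimum, over all walks from a cell of $\{a\}\times[1,y]$ to a cell of $\{b\}\times[y',h]$, of the largest entry on the walk.
This is the value of an instance on the columns $[a,b]$ with $x_B=a$ and $x_T=b$.
In particular $\val(D) = M_{1w}(1,h)$.
In this subsection, minima and maxima of rows are taken over $[a,b]$.

\begin{lemma}
\label{lem:split}
Let $a<c<b$, and put $M = M_{ab}(y,y')$, $M_1 = M_{ac}(y,z)$ and $M_2 = M_{cb}(z,y')$.
\begin{enumerate}[(i)]
\item If $y \le z \le y'$ and row $z$ has a minimum at $c$, then $M = \max\{M_1,M_2\}$.
\item If $y \ge z \ge y'$ and row $z$ has a maximum at $c$, then $M = \min\{M_1,M_2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ be an optimal path for $M$, and let $(c,z')$ be a cell of $\pi$.
If $z' \ge z$, then the part of $\pi$ up to this cell is a path for $M_1$.
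Otherwise the rest is a path for $M_2$.
Hence $M \ge \min\{M_1,M_2\}$.
Similarly, if an optimal barrier for $M$ contains a cell $(c,z'')$, then its first part is a barrier for $M_1$ if $z'' \le z$, and the rest is a barrier for $M_2$ otherwise.
If it avoids column $c$, it is itself a barrier for one of the two.
Hence $M \le \max\{M_1,M_2\}$.

For (i), assume $z' \ge z$, after a half-turn if necessary.
Then $M_1 \le M$.
In each row $j \in [z,z']$ the path $\pi$ has a cell $(x,j)$ with $x \le c$.
From $D[c,z] \le D[x,z]$ and~\eqref{eq:monge} we get $D[c,j] \le D[x,j]$.
Walking up from $(c,z)$ and then following $\pi$ shows that $M_2 \le M$.

For (ii), let an optimal path for $M_1$ end at $(c,j)$, so that $j \ge z \ge y'$.
For $x \in [c,b]$, from $D[x,z] \le D[c,z]$ and~\eqref{eq:monge} we get $D[x,j] \le D[c,j]$.
Continuing along row $j$ shows that $M \le M_1$.
A half-turn gives $M \le M_2$.
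\end{proof}

\begin{lemma}
\label{lem:deterministic}
We can compute $M_{1w}(y,y')$ with $\bigO(w\log h)$ range queries and other operations.
\end{lemma}
\begin{proof}
With $\bigO(\log h)$ operations we either determine $M_{ab}(y,y')$ or reduce it to one application of \cref{lem:split}.
This suffices, as there are fewer than $w$ splits.
We omit the subscript $ab$.

By~\eqref{eq:monge}, the rows with a minimum at $a$ form a prefix of $[1,h]$, and so do the rows with a maximum at $b$.
The rows with a minimum at $b$, and those with a maximum at $a$, form suffixes.
We find all four by binary search.
We use the identities
\begin{align}
M(y,y') &= \max\{D[a,y],\ M(y+1,y')\} && \text{if $y<y'$ and row $y$ has a minimum at $a$,} \label{eq:min}\\
M(y,y') &= \min\{D[b,y'],\ M(y,y'+1)\} && \text{if $y \ge y'$ and row $y'$ has a maximum at $b$,} \label{eq:max}
\end{align}
where $M(y,h+1)=\infty$.
The first holds because every path visits row $y$, and a walk from $(a,y+1)$ can be started at $(a,y)$ instead.
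The second holds because row $y'$ is an optimal choice among the paths that end at $(b,y')$.

\proofsubparagraph{The case $y \ne y'$.}
If $y<y'$, we apply~\eqref{eq:min} and its half-turn image, which decreases $y'$, for as long as possible.
Two range queries give the maximum of the entries that are split off.
If still $y<y'$, then row $y$ has no minimum at $a$.
Also row $y'$, and hence row $y$, has no minimum at $b$.
So \cref{lem:split}(i) applies with $z=y$.

If $y>y'$, we likewise apply~\eqref{eq:max} and its half-turn image until $y=y'$ or neither applies.
In the latter case row $y$ has no maximum at $a$ or $b$, and \cref{lem:split}(ii) applies with $z=y$.

\proofsubparagraph{The case $y=y'$.}
Write $W(z) = M(z,z)$, and let $K_z$ be the interval from the minimum to the maximum of row $z$.
Every path for $W(z)$ visits row $z$, and row $z$ is such a path, so $W(z) \in K_z$.
Call a row \emph{rising} if it has a minimum at $a$ and a maximum at $b$, and \emph{falling} if the reverse holds.
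If row $z$ is neither, it has a minimum or maximum strictly between $a$ and $b$, and \cref{lem:split} applies to $W(z)$.

By half-turn symmetry we may thus assume that row $y$ is rising.
Let $p$ be the last rising row, and let $f_z$ map a number to the nearest point of $K_z$.
By~\eqref{eq:max} and~\eqref{eq:min}, we have $W(z) = f_z(W(z+1))$ for $z \le p$, where $W(h+1)=\infty$.
By binary search with range queries in columns $a$ and $b$, find the largest $p' \le p$ for which $K = K_y \cap \dots \cap K_{p'}$ is non-empty.
Then $W(y)$ is the point of $K$ nearest to $W(p'+1)$.

If $p'=h$, this determines $W(y)$.
It also does if $p'<p$, since then $K_{p'+1}$ lies to one side of $K$.
If $p'=p$ and row $p+1$ is falling, then gradedness gives $D[b,p] \le D[b,p+1]$ or $D[a,p] \ge D[a,p+1]$.
So again $K_{p+1}$ lies weakly to one side of $K$.
In the remaining case row $p+1$ is neither rising nor falling, and we compute $W(p+1)$ with \cref{lem:split}.
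\end{proof}

\subsection{From decision to optimization}

Consider an instance with $w,h \ge 3$, and let $(c,z) = (\lceil w/2\rceil, \lceil h/2\rceil)$ be its center.
Its \emph{right half} is the instance on the columns $[c,w]$ with left mark $(c,z)$, the same right mark, and bottom and top marks in columns $\max\{x_B,c\}$ and $\max\{x_T,c\}$.
The left, top and bottom halves are defined symmetrically, each with the center as the mark on its new side.

\begin{lemma}
\label{lem:halves}
One of the four halves has the same value as the instance.
\end{lemma}
\begin{proof}
Let $v$ be the value, $\pi$ an optimal path and $\omega$ an optimal barrier.
Extend both along the arcs that contain their ends, to monotone sequences $\hat\pi$ and $\hat\omega$ between opposite corners.

The center lies weakly northwest or weakly southeast of $\hat\pi$, and weakly southwest or weakly northeast of $\hat\omega$.
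Transposition and the half-turn permute these four combinations transitively.
We may therefore assume that $\hat\pi$ contains a cell $(c,z_1)$ and $\hat\omega$ contains a cell $(c,z_2)$, with $z_1 \le z \le z_2$.

If $(c,z_1)$ is on $\pi$, then the part of $\pi$ from this cell onwards is a path of the right half.
Otherwise $(c,z_1)$ is a boundary cell, and since $1<c<w$ and $z<h$, it is on the bottom side.
Then $\pi$ starts on the bottom side to the right of $c$, and is itself a path of the right half.
In the same way, $\omega$ contains a barrier of the right half.
The path shows that the value of this half is at most $v$, and the barrier shows that it is at least $v$.
\end{proof}

The next lemma follows Chan's technique~\cite{Chan}.
The difference is that our optimum is only known to be one of the subproblem values, and need not be the smallest or largest.

\begin{lemma}
\label{lem:random}
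Suppose that range queries in a graded matrix take $\bigO(\tau)$ time, and that every instance on a $w\times h$ submatrix can be decided in $\bigO(\tau\sqrt{wh})$ time.
Then the value of every such instance can be computed in $\bigO(\tau\sqrt{wh})$ expected time.
\end{lemma}
\begin{proof}
Call an instance \emph{thin} if $w=2$ or $h=2$, say the former.
Its value is the minimum of $M_{12}(y_L,y_R)$, the largest entry of $\{1\}\times[y_L,h]$ if $x_T=1$, and the largest entry of $\{2\}\times[1,y_R]$ if $x_B=2$.
By \cref{lem:deterministic} we compute it in $\bigO(\tau\log h)$ time.

Now consider an instance that is not thin, with area $A=(w-1)(h-1)$ and unknown value $v$.
Each half has area at most $2A/3$.
Repeat $j$ times, for a constant $j$, the step of replacing every instance that is not thin by its four halves.
This gives at most $4^j$ \emph{candidates}, each of which is thin or has area at most $(2/3)^jA$.
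By \cref{lem:halves}, one of them has value $v$.

Draw a remaining candidate uniformly at random and compute its value $u$ recursively.
Compare $u$ with $v$ by deciding the whole instance with the strict and non-strict threshold $u$.
If $u=v$, we are done.
If $u>v$, discard all candidates of value at least $u$, using one decision each.
If $u<v$, discard those of value at most $u$.
Then draw again.

For the analysis, sort the candidates of value above $v$ increasingly.
The $i$th is evaluated only if it is the first to be drawn among the first $i$, which has probability at most $1/i$.
The values below $v$ are symmetric.
So we evaluate at most $1+2(1+\ln 4^j) \le 3+3j$ candidates in expectation, and the expected time satisfies
\[
T(A) \le (3+3j)\, T\big((2/3)^jA\big) + \bigO(\tau\sqrt{A}).
\]
For $j=30$ we have $(3+3j)(2/3)^{j/2}<1$, and hence $T(A) = \bigO(\tau\sqrt{A})$.
\end{proof}

\subsection{Matrices with few layers}

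A graded matrix $D$ \emph{has $q$ layers} if there are separable matrices $D_0,\dots,D_{q-1}$, each entrywise at most $D$, and labels $\lambda(x,y)$ with $D[x,y] = D_{\lambda(x,y)}[x,y]$, where $\lambda$ is non-decreasing in $x$ and non-increasing in $y$.
We represent such a matrix by the two vectors of each $D_i$, and by the positions in each row and column where $\lambda$ changes.

\begin{lemma}
\label{lem:layers}
If $D$ has $q$ layers, then we can compute $\val(D)$ in $\bigO(q(w+h))$ expected time, or in $\bigO(q(h + w\log h))$ time deterministically.
\end{lemma}
\begin{proof}
We preprocess the $2q$ vectors once, in $\bigO(q(w+h))$ time~\cite{BF}.
A range query in $D$ then takes $\bigO(q)$ time, and \cref{lem:deterministic} gives the deterministic bound.
By \cref{lem:random}, it remains to decide an instance on a submatrix, whose size we again denote by $w\times h$, in $\bigO(q\sqrt{wh})$ time.
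Transposition merely reverses the order of the layers, so assume $w \le h$.

By \cref{lem:duality}, we may decide the mirrored instance, with reversed rows, instead.
In that instance the labels are non-decreasing along every walk.
A cell that is free in some layer is free in $D$, and a cell that is free in $D$ is free in the layer given by its label.

Let $U_0$ be the staircase of the cells $(0,y)$ with $y \le y_L$ and $(x,0)$ with $x \le x_B$.
For $i=0,\dots,q-1$, obtain $U_{i+1}$ by applying \cref{lem:propagate} to $U_i$ and layer $i$.
This takes $\bigO(qw\log(2+h/w)) = \bigO(q\sqrt{wh})$ time.
We claim that a free path exists if and only if $U_q$ meets the NE arc.

Suppose that there is a free path.
Its first cell has its left or lower neighbor in $U_0$.
Its cells with label $i$, if any, form a free walk of layer $i$.
By induction they lie in $U_{i+1}$, so $U_q$ meets the NE arc.

Otherwise, there is a blocked barrier $\omega$.
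Form $\omega'$ by prepending $(0,y+1)$ if $\omega$ starts at a cell $(1,y)$, and appending $(x+1,0)$ if it ends at a cell $(x,1)$.
Let $Z$ be the staircase of all cells that are not coordinatewise at least some cell of $\omega'$.
It contains $U_0$.
It avoids the NE arc, since every cell of that arc is coordinatewise at least the first or the last cell of $\omega$.

We show that $Z$ is stable.
Let $(x,y) \notin Z$ be free, and suppose that $(x-1,y) \in Z$.
Then $\omega'$ has a cell below $(x,y)$ in column $x$.
Its cells in this column are contiguous and blocked, so they all lie below $(x,y)$.
Since $\omega'$ starts in column $0$ or row $h$, the topmost of them has a predecessor in column $x-1$, at most one row higher.
This contradicts $(x-1,y) \in Z$.
The argument for the lower neighbor is symmetric.
Thus $Z$ is stable for $D$, and so for each layer.
By induction every $U_i$ is contained in $Z$, and hence avoids the NE arc.
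\end{proof}

\section{Computing the Fr\'echet distance}
\label{sec:frechet}

We now express $\dF(R,B)$ as the value of a graded matrix, and show how to access this matrix for the Euclidean norm and for polygonal norms.

\subsection{From curves to matrices}

Let $\pi(p,q)$ be the Euclidean shortest path from $p$ to $q$ in $P$.
For a non-zero linear function $\ell$ on the plane, let $d_\ell(p,q)$ be the total variation of $\ell$ along $\pi(p,q)$.
The \emph{square} $(i,j)$ of the parameter space is $[i,i+1]\times[j,j+1]$.
A \emph{chain} is a set of pairs that is totally ordered coordinatewise.
The following lemma builds on the known description of $L_1$-geodesics by trees (see e.g.~\cite{BW,BCE}).

\begin{lemma}
\label{lem:tree}
No path from $p$ to $q$ in $P$ has $\ell$-variation less than $d_\ell(p,q)$.
The function $d_\ell(R(s),B(t))$ is convex on every square, and has the form $f(s)+g(t)$ on every square outside one chain.
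In $\bigO(k)$ time we can list this chain and build a structure that reports $d_\ell$ between two vertices in constant time.
\end{lemma}
\begin{proof}
A \emph{chord} is a connected component of the intersection of $P$ with a level line of $\ell$.
The chords through vertices cut $P$ into (possibly degenerate) trapezoids.
Contracting every chord to a point turns $P$ into a tree $T$ with one edge per trapezoid.
We give this edge the extent of the trapezoid in $\ell$ as its length.
We construct $T$ in $\bigO(k)$ time~\cite{Cha}, and answer distance queries using lowest common ancestors~\cite{BF}.

The $\ell$-variation of a path is the length of its image in $T$.
The path $\pi(p,q)$ meets each chord in a connected set, so its image never returns to a point that it has left.
Thus $d_\ell$ is the distance in $T$, which proves the first claim.
An edge of $P$ is mapped at constant speed to a simple path in $T$.
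Convexity follows, since the distance between two points moving at constant speeds along geodesics of a tree is a convex function of time~\cite[Proposition~II.2.2]{BH}.

Suppose that edge $i$ of $R$ and edge $j$ of $B$ are not the two sides of a trapezoid that its chords connect.
Then their images in $T$ share at most one point.
All paths between these images pass through a common point, so the distance has the form $f(s)+g(t)$.
Each remaining pair $(i,j)$ is joined by a chord that contains no vertex.
Distinct chords are disjoint, so no two such pairs have $i<i'$ and $j>j'$.
We read these pairs off the trapezoids and order them by bucket sort.
\end{proof}

Every centrally symmetric convex polygon is a Minkowski sum of segments.
Applying this to the dual ball, a norm whose unit ball has $2\kappa$ sides can be written as $\sum_{i=1}^{\kappa}|\ell_i(\cdot)|$.
By \cref{lem:tree} we then have $d = \sum_i d_{\ell_i}$, so $\Delta$ is convex on every square.
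The Euclidean norm is a limit of polygonal norms, so convexity holds for it too.

Define intervals $I_{2i-1}=\{i\}$ and $I_{2i}=[i,i+1]$, and let $D^\circ$ be the $(2n-1)\times(2m-1)$ matrix
\[
D^\circ[x,y] = \min\{\Delta(s,t) \mid s \in I_x,\ t \in I_y\}.
\]
This is a matrix form of the graph that Alt and Godau~\cite{AG} use for the weak \f distance.
The next lemma plays the role of the matchings through locally closest points in~\cite{ESA,L1}.

\begin{lemma}
\label{lem:reduction}
The matrix $D^\circ$ is graded, and $\val(D^\circ) = \dF(R,B)$.
\end{lemma}
\begin{proof}
For $s \le s'$ and $t \le t'$, the points $R(s), R(s'), B(t'), B(t)$ occur in this cyclic order on $\partial P$.
So shortest paths from $R(s)$ to $B(t')$ and from $R(s')$ to $B(t)$ meet.
Exchanging their tails gives $\Delta(s,t)+\Delta(s',t') \le \Delta(s,t')+\Delta(s',t)$.
For $x<x'$ and $y<y'$, choose $(s,t')$ and $(s',t)$ to attain $D^\circ[x,y']$ and $D^\circ[x',y]$.
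This gives~\eqref{eq:monge}.
Consecutive intervals are nested, so $D^\circ$ is graded.

Call $\delta$ \emph{feasible} if $\Delta \le \delta$ along some curve from $(1,1)$ to $(n,m)$ in the parameter space, not necessarily monotone.
The number $\val(D^\circ)$ is feasible.
To see this, take a point attaining each entry of an optimal path.
Consecutive points lie in a common square, so by convexity we can join them by segments.

Conversely, let $\delta<\val(D^\circ)$.
By \cref{lem:duality} there is a barrier with all entries above $\delta$.
Joining the centers of its sets $I_x\times I_y$ gives a curve inside these sets, from the left or top side of the parameter space to the bottom or right side.
This curve meets every curve from $(1,1)$ to $(n,m)$, so $\delta$ is not feasible.

Thus $\val(D^\circ)$ is the smallest feasible number.
In particular, it is at most $\dF(R,B)$, and it does not change when we subdivide edges.
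Subdivide until all edges have length at most $\eta$.
Joining the centers of the sets $I_x\times I_y$ along an optimal path gives a matching of cost at most $\val(D^\circ)+2\eta$.
Now let $\eta \to 0$.
\end{proof}

To avoid computing distances between two edges, we replace each entry with $x$ and $y$ both even by the larger of
\begin{gather*}
D^\circ[x-1,y] + D^\circ[x,y+1] - D^\circ[x-1,y+1] \quad\text{and}\\
D^\circ[x,y-1] + D^\circ[x+1,y] - D^\circ[x+1,y-1].
\end{gather*}
Let $D$ be the resulting matrix.
It suffices to check~\eqref{eq:monge} on contiguous $2\times2$ blocks, and each of these contains exactly one replaced entry.
The four blocks around that entry impose two upper bounds on it and the two lower bounds above.
The original entry satisfies all four.
So the new entry is no larger and satisfies them too, and $D$ is graded.
A path enters a replaced cell from an unchanged cell whose entry is at least the original one.
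Hence $\val(D) = \val(D^\circ) = \dF(R,B)$.

\subsection{The Euclidean norm}

After $\bigO(k)$ preprocessing time, the Euclidean geodesic distance from a point to a point or segment can be found in $\bigO(\log k)$ time~\cite[Lemma~3.2]{CW}.
So we can evaluate any entry of $D$ in that time.
For range queries we use a simple version of the structure of Kaplan~\etal~\cite{KMNS}.

\begin{theorem}
\label{thm:euclid}
Under the Euclidean norm, $\dF(R,B)$ can be computed exactly in $\bigO(k + m\log n\log k)$ expected time, or in $\bigO(k + m\log^2 m\log k)$ time deterministically.
\end{theorem}
\begin{proof}
Build a balanced binary tree on the columns of $D$.
By~\eqref{eq:monge}, the rows in which the minimum over a node is attained in its right child form a suffix.
So do the rows in which the maximum is attained in its left child.
We store the first row of both suffixes.
The minimum or maximum over a node in a given row is then found in $\bigO(\log k)$ time, by descending to a leaf and evaluating one entry.
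We compute the stored rows bottom-up by binary search, in $\bigO(n\log m\log k)$ time in total.
The analogous tree on the rows takes $\bigO(m\log n\log k)$ time, which dominates.

A range query inspects $\bigO(\log m)$ nodes.
So does finding the end of a run: among the nodes that cover the relevant range, take the first that contains a cell of the other kind, and descend into it.
Both operations take $\tau = \bigO(\log m\log k)$ time.
By \cref{lem:duality} we can decide any instance in $\bigO(\tau\min\{w,h\})$ time.
\cref{lem:random} now computes $\val(D)$ in $\bigO(\tau\sqrt{nm}) = \bigO(m\log n\log k)$ expected time.
\cref{lem:deterministic} computes it in $\bigO(\tau n\log m)$ time.
\end{proof}

\subsection{The $L_1$-norm and other polygonal norms}

\begin{lemma}
\label{lem:polygonal}
If the unit ball has $2\kappa$ sides, then $D$ has $4\kappa+1$ layers, and we can compute them in $\bigO(\kappa^2k)$ time.
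\end{lemma}
\begin{proof}
Apply \cref{lem:tree} to $\ell_1,\dots,\ell_\kappa$.
For a vertex $p$ and an edge $uv$, the distance in the tree of $\ell$ from $p$ to $(1-t)u+tv$ is
\[
\max\{d_\ell(p,u) - t\,d_\ell(u,v),\ d_\ell(p,v) - (1-t)\,d_\ell(u,v)\}.
\]
Minimizing a sum of $\kappa$ such functions of $t$ is a weighted median problem.
So we can evaluate an entry of $D$ in $\bigO(\kappa)$ time.

Let $w=2n-1$ and $h=2m-1$.
For $1 \le x<w$ and $1 \le y<h$, give the point $(x+\frac12,y+\frac12)$ the \emph{weight}
\[
D[x+1,y]+D[x,y+1]-D[x,y]-D[x+1,y+1] \ \ge\ 0.
\]
These points are the four corners of the cells $(2i,2j)$.
If $\Delta$ has the form $f(s)+g(t)$ on the square $(i,j)$, then the $3\times3$ block of $D^\circ$ around $(2i,2j)$ is separable.
Its center is then unchanged in $D$, and all four weights vanish.
By \cref{lem:tree}, the points of positive weight are therefore covered by $4\kappa$ chains, one for each function $\ell_i$ and each of the four corners.

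Extend every chain to a monotone lattice path from $(\frac12,\frac12)$ to $(w+\frac12,h+\frac12)$.
Let $\Gamma_j$ be the path that, after any number of steps, is at the $j$th leftmost of the $4\kappa$ current positions.
Each $\Gamma_j$ is again a monotone lattice path, and it runs weakly above $\Gamma_{j+1}$.
Together they cover the same points as before.
Assign each point of positive weight to one path $\Gamma_j$ through it.

Let $\Phi_j(x)$ be the weight assigned to $\Gamma_j$ to the left of column $x$, and $\Psi_j(y)$ the weight assigned to it below row $y$.
Both are sums over prefixes of $\Gamma_j$.
The total weight to the lower left of a cell telescopes, which gives
\[
D[x,y] = D[x,1]+D[1,y]-D[1,1]-\sum_{j=1}^{4\kappa}\min\{\Phi_j(x),\Psi_j(y)\}.
\]
The $j$th minimum equals $\Psi_j(y)$ if $\Gamma_j$ passes above $(x,y)$, and $\Phi_j(x)$ otherwise.
Let $\lambda(x,y)$ be the number of paths that pass above $(x,y)$, and for $0 \le i \le 4\kappa$ put
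\[
D_i[x,y] = D[x,1]+D[1,y]-D[1,1]-\sum_{j \le i}\Psi_j(y)-\sum_{j>i}\Phi_j(x).
\]
Each $D_i$ is separable and at most $D$, with equality where $\lambda=i$.
The labels are non-decreasing in $x$ and non-increasing in $y$, and they change exactly at the paths $\Gamma_j$.
The construction evaluates $\bigO(\kappa k)$ entries and sorts $\bigO(k)$ lists of length $4\kappa$.
\end{proof}

\cref{lem:polygonal,lem:layers} together give our main theorem.

\begin{theorem}
\label{thm:main}
Let $R$ and $B$ be simple, interior-disjoint, oppositely oriented curves with $n \le m$ vertices on the boundary of a simple $k$-gon.
Their $L_1$-geodesic \f distance can be computed exactly in $\bigO(k)$ expected time, or in $\bigO(k+n\log m)$ time deterministically.
For a norm whose unit ball has $2\kappa$ sides, the bounds are $\bigO(\kappa^2k)$ and $\bigO(\kappa^2k+\kappa n\log m)$.
\end{theorem}

The norm of a regular $2\kappa$-gon inscribed in the unit circle exceeds the Euclidean norm by a factor of at most $1/\cos\frac{\pi}{2\kappa} = 1+\bigO(\kappa^{-2})$.
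Taking $\kappa = \Theta(\eps^{-1/2})$ removes all logarithmic factors from the approximation bound of~\cite{ESA}, at the price of randomization.

\begin{corollary}
For every $\eps \in (0,1]$, a $(1+\eps)$-approximation of the Euclidean geodesic \f distance between $R$ and $B$ can be computed in $\bigO(k/\eps)$ expected time.
\end{corollary}

\end{document}
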